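\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}

\title{How much $CP$ violation can a fourth, or an $N$th, generation bring?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact maximum of the Jarlskog invariant $\im\Tr[H_u,H_d]^3$
over all quark mixing matrices, for any number $N$ of generations with
hierarchical masses. Mass ratios of five suffice. At the maximum, the
generations split into maximally mixed triples. For $N=4$ the triple is
``134'', and the second generation decouples. We also find the maximum at
fixed $b'$ mixing, with an explicit and negligible error. For arbitrary
masses and any $N$, we determine the maximum within a factor of 16, and
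prove sharp bounds in terms of the largest masses and of the sums of
squared masses.
\end{abstract}

With three generations, $CP$ violation (CPV) is suppressed by the light
quark masses, and falls far short of what the baryon asymmetry of the
Universe (BAU) calls for. Hou~\cite{Hou11,Hou09} observed that heavy $t'$
and $b'$ quarks lift most of the suppression. Replacing generations
``123'' by ``234'' in the Jarlskog invariant~\cite{Jarlskog}, he estimated
a gain of about $10^{15}$. But a $4\times4$ mixing matrix $V$ has three
phases and nine independent triangle areas~\cite{BC}. How large can the
full invariant be when all of them act together, and what would further
generations add?

We first rewrite the invariant as a conserved flow among the quarks. This
takes us up to its exact maximum, and then back down to small mixing.
Finally we drop the mass hierarchy altogether, and close with what remains
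open.

\section{Currents: CPV as a Conserved Flow}

Write $H=m_um_u^\dagger={\rm diag}(h_i)$ and
$K=m_dm_d^\dagger=V{\rm diag}(k_a)V^\dagger$, with squared masses, or
\emph{levels}, $0\le h_1\le\dots\le h_N$ and $0\le k_1\le\dots\le k_N$.
The $CP$-odd invariant of lowest order is~\cite{BBG}
\begin{equation}
 J(H,K)=\tfrac16\im\Tr[H,K]^3=\im\Tr(HKH^2K^2),
\end{equation}
and we seek $F(h;k)=\max_{V\in U(N)}|J|$. Let
$v_{ijl}=(h_j-h_i)(h_l-h_i)(h_l-h_j)$. Primes will denote down-type
quantities. For $N\le2$ one has $J=0$. For $N=3$ one has
$|J|=v_{123}v'_{123}A$, where $A$ is twice the area of a unitarity
triangle. Nature has $A\simeq3\times10^{-5}$, while the largest possible
value~\cite{DGW}, reached at trimaximal mixing ($|V_{ia}|^2=1/3$), is
\[
 A_0=\frac1{6\sqrt3}=0.09622\ldots
\]

For $N=4$, del Aguila and Aguilar-Saavedra~\cite{dAAS} expanded $J$ in the
nine areas. Hou, Mao and Shen~\cite{HMS} recovered the ``234'' term by
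expanding in small masses and angles. Bounding the nine terms separately
gives $F$ to leading order in a steep hierarchy. To get $F$ itself, or to
treat all $N$ at once, one needs to know how unitarity makes the terms
compete.

For this purpose, let $X_1,X_2$ be real and diagonal in the up-quark
basis, and $Y_1,Y_2$ real and diagonal in the down-quark basis. Their
entries assign a point $x_i\in\mathbb R^2$ to each up quark and a point
$y_a\in\mathbb R^2$ to each down quark. Define
$T(X_1,X_2;Y_1,Y_2)=\im\Tr(X_1Y_1X_2Y_2)$. The invariant $J$ is the case
$x_i=(h_i,h_i^2)$, $y_a=(k_a,k_a^2)$, for which $v_{ijl}$ is the doubled
area of the triangle $x_ix_jx_l$. In the down-quark basis,
\begin{equation}
 T=\sum_{a<b}f_{ab}\;y_a\times y_b,\qquad
 f_{ab}=\im\big[(X_1)_{ba}(X_2)_{ab}\big]=-f_{ba}.
 \label{eq:flow}
\end{equation}
Since $X_2X_1$ is Hermitian, $\sum_bf_{ab}=0$, so $f$ is a conserved flow.
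An affine map of the $y_a$ therefore multiplies $T$ by its determinant.
Exchanging the $X$'s with the $Y$'s only flips the sign of $T$, so all
statements below also hold with up and down exchanged.

Unitarity limits the flow through each quark. Let $\delta_a^2$ be the
determinant of the covariance matrix of the points $x_i$, taken with
probabilities $p_i=|V_{ia}|^2$. The Cauchy--Binet formula, applied to the
$3\times3$ moment matrix of the vectors $(1,x_i)$, gives
\begin{equation}
 \delta_a^2=\sum_{i<j<l}p_ip_jp_l\,\big[(x_j-x_i)\times(x_l-x_i)\big]^2 .
 \label{eq:delta}
\end{equation}

\begin{lemma}\label{lem:flow}
The outflow $\sum_b\max(f_{ab},0)$ from quark $a$ equals the inflow, and is
at most $\delta_a/2$. Moreover, fix any triangle of doubled area
$\Delta>0$. Let $\lambda_0,\lambda_1,\lambda_2$ be the barycentric
coordinates of $x_i$, and put
$\sigma_i=\lambda_0\lambda_1+\lambda_0\lambda_2+\lambda_1\lambda_2$. Then
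\begin{equation}
 \tfrac12\delta_a\le A_0\,\Delta\,\Big(1-3\sum_i|V_{ia}|^2\sigma_i\Big).
 \label{eq:bary}
\end{equation}
\end{lemma}

\begin{proof}
Put $\alpha_b=(X_1)_{ba}$ and $\beta_b=(X_2)_{ba}$ for $b\ne a$. The Gram
matrix of $\alpha$ and $\beta$ is the covariance matrix, which is real. We
can thus make $\beta$ orthogonal to $\alpha$ by subtracting a real multiple
of $\alpha$. This does not change $f_{ab}=\im(\alpha_b\beta_b^*)$. By
Cauchy--Schwarz, $\sum_b|f_{ab}|\le\|\alpha\|\|\beta\|=\delta_a$.
Conservation gives the first claim.

Now map the triangle affinely onto the cube roots of unity, whose doubled
area is $3\sqrt3/2$. After this map $|x_i|^2=1-3\sigma_i$. The square root
of the covariance determinant is at most half the trace, hence at most
$\frac12\sum_ip_i|x_i|^2$. Undoing the map multiplies it by
$2\Delta/(3\sqrt3)$, which gives Eq.~(\ref{eq:bary}).
\end{proof}

\begin{lemma}\label{lem:par}
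Let $x_i=(h_i,h_i^2)$, let $v_*=\max v_{ijl}$, and let $G$ be the doubled
area of the convex hull of the $x_i$. Then $\delta_a\le v_*/4$ and
$\delta_a\le2A_0G$.
\end{lemma}

\begin{proof}
Merge equal levels, and maximize Eq.~(\ref{eq:delta}) over all probability
vectors. We may assume that the maximum is positive. The derivative with
respect to $p_i$ is then the value at $h_i$ of a fixed polynomial of degree
exactly four. By the Lagrange condition this value is constant on the
support of $p$, which therefore has at most four points. Hence
$\sum p_ip_jp_l\le1/16$, and the first bound follows.

The second bound is immediate for three points. For four points, relabeled
$1<2<3<4$, we have $v_{123}+v_{134}=v_{124}+v_{234}=G_0\le G$. At fixed $p$
and $G_0$, Eq.~(\ref{eq:delta}) is convex in
$(v_{123},v_{124})\in[0,G_0]^2$. At each corner it has the form
$G_0^2\,p_ip_j(1-p_i-p_j)\le G_0^2/27=(2A_0G_0)^2$.
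\end{proof}

The ingredients of these lemmas are classical. The Gram matrix step is that
of the Robertson--Schr\"odinger relation. The estimates of $\delta_a$ use
standard ideas from optimal design~\cite{KW}, and the last one reflects an
extremal property of triangles~\cite{Behrend}.

\section{Zenith: The Exact Maximum for Hierarchical Masses}

Our main result says that, for hierarchical masses, nothing is gained by
mixing more than three generations at a time.

\begin{theorem}\label{thm:main}
Let $N\ge4$. Suppose that $h_1<h_{N-1}$ and
\begin{equation}
 h_{N-2}-h_1\le\tfrac1{25}(h_{N-1}-h_1),\qquad
 h_{N-1}-h_1\le\tfrac12(h_N-h_1),
 \label{eq:hier}
\end{equation}
and likewise for $k$. Then
\begin{equation}
 F(h;k)=A_0\,v_{1,N-1,N}\,v'_{1,N-1,N}
        +F(h_2,\dots,h_{N-2};\,k_2,\dots,k_{N-2}).
 \label{eq:rec}
\end{equation}
If $h_1<h_2$ and $k_1<k_2$, every maximizing $V$ mixes generations
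$1,N-1,N$ trimaximally and decouples them from the rest.
\end{theorem}

Since $h_1\ge0$, Eq.~(\ref{eq:hier}) holds whenever the masses satisfy
$m_{N-1}\ge5m_{N-2}$ and $m_N\ge\sqrt2\,m_{N-1}$. If all successive mass
ratios in both sectors are at least five, we can iterate to get
\begin{equation}
 F=A_0\sum_{r=1}^{\lfloor N/3\rfloor}
   v_{r,\,N-2r+1,\,N-2r+2}\;v'_{r,\,N-2r+1,\,N-2r+2}.
\end{equation}
For four generations, the known quarks satisfy the first condition easily.
For all $m_{t'}\ge\sqrt2\,m_t$ and $m_{b'}\ge\sqrt2\,m_b$, which covers the
whole mass range of Ref.~\cite{Hou11}, we have exactly
\begin{equation}
 F=\frac{(m_{t'}^2-m_t^2)(m_{t'}^2-m_u^2)(m_t^2-m_u^2)\,
         (m_{b'}^2-m_b^2)(m_{b'}^2-m_d^2)(m_b^2-m_d^2)}{6\sqrt3}.
 \label{eq:134}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$J$ is additive over diagonal blocks of $V$, and complex conjugation of a
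block flips the sign of its contribution. So the right side of
Eq.~(\ref{eq:rec}) is attained, and it remains to bound $J$ from above.
Call levels $2,\dots,N-2$ \emph{light}. We show that mixing them with the
two heaviest levels always costs more than it gains.

Shift and rescale so that $h_1=0$, $h_N=1$ and $h_{N-1}=\tau\le1/2$. The
light levels lie in $[0,\eta\tau]$, with $\eta=1/25$. Put
$v=\tau(1-\tau)$ and $\epsilon=2\eta=0.08$. Let $P_1,P_2$ project on up
quarks $N-1$ and $N$. Define $E$ and $Z$, which are supported on the light
levels, by
\begin{equation}
 \frac{H(1-H)}{\tau(1-\tau)}=P_1+E,\qquad
 \frac{H(H-\tau)}{1-\tau}=P_2-Z .
 \label{eq:lag}
\end{equation}
Also put $L=H(1-P_1-P_2)/(\eta\tau)$. These diagonal matrices obey
\begin{equation}
 0\le E\le\epsilon,\qquad 0\le Z\le E/4,\qquad 0\le L\le1,\qquad L\le E/\eta,
 \label{eq:order}
\end{equation}
where we used $\tau(\tau-h)/(1-h)\le\tau^2$ for a light level $h$. Define
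$\tau',v',E',Z',L'$ and $Q_j=|q_j\rangle\langle q_j|$ in the same way from
$K$. The unwanted mixing is measured by
\[
 \mu=\Tr E(Q_1+Q_2),\qquad \mu'=\Tr E'(P_1+P_2),\qquad
 M=\mu+\mu'\le4\epsilon .
\]
Consider the polynomial
\[
 T(s,s')=T(P_1+sE,\,P_2-sZ;\;Q_1+s'E',\,Q_2-s'Z')
        =\sum_{r,r'=0}^2T_{rr'}\,s^r s'^{\,r'} .
\]
The linear map of $(H,H^2)$ in Eq.~(\ref{eq:lag}) has determinant $1/v$.
Hence
\begin{equation}
 \frac J{vv'}=T(1,1)=\frac{T(2,0)+T(0,2)}2
   +\big(T_{11}+T_{21}+T_{12}-T_{20}-T_{02}\big)+T_{22}.
 \label{eq:split}
\end{equation}
We bound the three pieces in turn.

\medskip\noindent\emph{Step 1: the cost.}
At $s'=0$, the down points are $y_{N-1}=(1,0)$, $y_N=(0,1)$, and the origin
otherwise. So $|T(2,0)|=|f_{N-1,N}|\le(\delta_{N-1}+\delta_N)/4$. Apply
Eq.~(\ref{eq:bary}) to the triangle $(0,0)$, $(1,0)$, $(0,1)$, which has
$\Delta=1$. Up quarks $1,N-1,N$ sit at its vertices, where $\sigma=0$. A
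light up quark sits at $(2e,-2z)$, where $e$ and $z$ are its entries in $E$
and $Z$. It has
\[
 \sigma=2(e-z)-4(e^2-ez+z^2)\ge(\tfrac32-4\epsilon)\,e=1.18\,e .
\]
Thus $|T(2,0)|\le A_0(1-1.77\mu)$. The same argument applies to $T(0,2)$,
and
\begin{equation}
 \tfrac12\,[T(2,0)+T(0,2)]\le A_0-0.085\,M .
 \label{eq:cost}
\end{equation}

\medskip\noindent\emph{Step 2: the cross terms.}
Let $\|\cdot\|_2$ be the Hilbert--Schmidt norm. From Eq.~(\ref{eq:order}),
\begin{equation}
 |\langle q_1|E|q_2\rangle|\le\tfrac12\min(\mu,\epsilon),\qquad
 \|EQ_j\|_2\le\sqrt{\epsilon\mu}.
 \label{eq:elem}
\end{equation}
The same bounds hold for $4Z$ in place of $E$, and with up and down
exchanged. In particular,
$|T_{20}|\le|\langle q_2|E|q_1\rangle\langle q_1|Z|q_2\rangle|
\le\epsilon\mu/16$.

Up to reversal and cyclic order, the four traces in $T_{11}$ have the form
$\Tr(EQ_jP_lE')$, with $Z$ or $Z'$ possibly replacing $E$ or $E'$. The two
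traces in $T_{21}$ have the form $\Tr(EQ_jZY)$, with $Y=E'$ or $Z'$.
Cauchy--Schwarz gives
\[
 |T_{11}|\le(\tfrac54)^2\epsilon\sqrt{\mu\mu'}\le\tfrac{25}{32}\epsilon M,
 \qquad
 |T_{21}|\le\tfrac14\epsilon\mu\cdot\tfrac54\epsilon .
\]
Adding the corresponding bounds for $T_{02}$ and $T_{12}$,
\begin{equation}
 |T_{20}|+|T_{02}|+|T_{11}|+|T_{21}|+|T_{12}|
 \le\big(\tfrac1{16}+\tfrac{25}{32}+\tfrac5{16}\epsilon\big)\epsilon M
 \le0.07\,M .
 \label{eq:cross}
\end{equation}

\medskip\noindent\emph{Step 3: the light quarks.}
Applying the map (\ref{eq:lag}) to $\eta\tau L$ gives $(E,-Z)$. Therefore
\[
 T_{22}=\gamma\,J(L,L'),\qquad
 \gamma=\frac{(\eta\tau)^3(\eta\tau')^3}{vv'}\le\frac{\eta^6}4 .
\]
Let $\Phi$ be the last term of Eq.~(\ref{eq:rec}) divided by $vv'$. We
claim that, for every orthogonal projector $R$ of rank three,
\begin{equation}
 T_{22}\le\Phi+6\gamma\Tr R(L+L').
 \label{eq:light}
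\end{equation}
The trace defining $J(L,L')$ has three factors $L$ and three factors $L'$,
all of norm at most one. Insert $1-R$ into its six cyclic gaps, one at a
time. An insertion between neighbors $B$ and $C$ changes the trace by at
most $\|BR\|_2\|RC\|_2\le\frac12\Tr R(B+C)$. The total change is at most
$3\Tr R(L+L')$.

We are left with $J$ for the compressions of $L$ and $L'$ to a space of
dimension $N-3$. The spectrum of $L$ consists of three zeros and the $N-3$
rescaled light levels. By Cauchy interlacing~\cite{Bhatia}, each ordered
eigenvalue of the compression is at most the corresponding rescaled light
level. The deficits add up to $\Tr RL$. Raise the eigenvalues to those
levels, keeping the eigenvectors, and do the same for $L'$. Each factor
changes by $\Tr RL$ or $\Tr RL'$ in trace norm, so the trace changes by at
most another $3\Tr R(L+L')$. The resulting pair has $J\le\Phi/\gamma$ by
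the definition of $\Phi$. This proves Eq.~(\ref{eq:light}).

\medskip\noindent\emph{Step 4: the choice of $R$.}
Let $P=P_1+P_2$ and $g=\|(1-P)q_2\|^2$. Suppose first that $g\ge1/400$.
Take $R=P+|n\rangle\langle n|$, with $n=(1-P)q_2/\sqrt g$. Since $EP=0$ and
$E'q_2=0$,
\[
 \Tr RE=\frac{\langle q_2|E|q_2\rangle}g\le\frac\mu g,\qquad
 \Tr RE'=\mu'+\frac{\langle Pq_2|E'|Pq_2\rangle}g
        \le\mu'+\frac{1-g}g\,\mu'=\frac{\mu'}g .
\]
Eqs.~(\ref{eq:order}) and (\ref{eq:light}) give
$T_{22}\le\Phi+600\,\eta^5M\le\Phi+10^{-4}M$. Inserting this and
Eqs.~(\ref{eq:cost}) and (\ref{eq:cross}) into Eq.~(\ref{eq:split}),
\begin{equation}
 J/(vv')\le A_0+\Phi-0.01\,M .
 \label{eq:stab}
\end{equation}

Suppose instead that $g<1/400$. We bound the $T_{rr'}$ directly. At
$s=s'=0$, Eq.~(\ref{eq:delta}) gives $\delta_N^2\le g/4$, so
$|T_{00}|\le\sqrt g/4<0.0125$. Eq.~(\ref{eq:elem}) and
$|\langle q_1|P_j|q_2\rangle|\le1/2$ give $|T_{10}|\le5\epsilon/16=0.025$,
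and likewise for $T_{01}$. The five terms of Eq.~(\ref{eq:cross}) total at
most $0.0224$. Eq.~(\ref{eq:light}), with any $R$, gives
$T_{22}\le\Phi+9\eta^6$. Altogether $J/(vv')<\Phi+0.085<\Phi+A_0$.

This proves Eq.~(\ref{eq:rec}). It also shows that a maximizer has
$g\ge1/400$ and $M=0$. The range of $R$ then lies in both $\ker E$ and
$\ker E'$. If $h_1<h_2$ and $k_1<k_2$, these kernels are spanned by quarks
$1,N-1,N$ of the respective charge. They therefore coincide, and $V$ is
block diagonal. By additivity, the $3\times3$ block has $A=A_0$.
\end{proof}

Some hierarchy is necessary. Take $h=k=(0,1,2,3)$ and
$V_{ja}={\rm i}^{\,ja}/2$. Eq.~(\ref{eq:flow}) gives a flow of strength
$1/2$ around the quadrilateral $y_1y_2y_3y_4$, whose doubled area is $8$.
So $|J|=4$, while the best three-generation block gives only
$36A_0=2\sqrt3$.

To see the size of Eq.~(\ref{eq:134}), divide it by the observed
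three-generation invariant $J_3$:
\[
 \frac F{J_3}\simeq
 \frac{m_{t'}^2(m_{t'}^2-m_t^2)}{m_t^2m_c^2}\;
 \frac{m_{b'}^4}{m_b^2m_s^2}\;\frac{A_0}A .
\]
This has the mass dependence found in Ref.~\cite{Hou09}, which is now seen
to set the ceiling for every mixing matrix. For illustration, take
$(m_c,m_t,m_s,m_b)=(1.3,173,0.1,4.2)$ GeV. At $m_{t'}=m_{b'}=300$ GeV the
mass factor is $5\times10^{15}$ with these inputs (Ref.~\cite{Hou09} quotes
$10^{13}$), and $F/J_3\simeq1.6\times10^{19}$. At 600 GeV one finds
$F/J_3\simeq5.5\times10^{21}$.

\section{Back to Earth: What If the $b'$ Mixing Is Small?}

Quark mixing is far from trimaximal, so one also wants the maximum at a
given strength of fourth generation mixing. The moduli in a single column
of $V$ turn out to control it.

\begin{theorem}\label{thm:col}
Let $N=4$, with arbitrary masses. Fix the fourth column of $V$, and maximize
over the other three. Then
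\begin{equation}
 \Big|\max|J|-\tfrac12\,v'_{134}\,\delta_4\Big|\le\tfrac18\,v_*\,v'_{123},
 \qquad
 \delta_4^2=\sum_{i<j<l}|V_{i4}V_{j4}V_{l4}|^2\,v_{ijl}^2 .
 \label{eq:col}
\end{equation}
\end{theorem}

\begin{proof}
Put the origin at $y_3$ in Eq.~(\ref{eq:flow}). This gives
\[
 J=v'_{123}f_{12}+v'_{134}f_{41}+v'_{234}f_{42}.
\]
The two lemmas give $|f_{12}|\le v_*/8$. Since $0\le v'_{234}\le v'_{134}$,
Lemma~\ref{lem:flow} bounds the modulus of the sum of the other two terms
by $v'_{134}\delta_4/2$. It remains to attain this value when $\delta_4>0$.

Let $q$ be the fourth column. Apply Gram--Schmidt to $q,Hq,H^2q$, whose
inner products are real, to get $q,\xi_1,\xi_2$. Modulo $q$, we have
$Hq=c_1\xi_1$ and $H^2q=c_2\xi_1+c_3\xi_2$, with real $c_j$ and
$c_1c_3=\delta_4$. Take $(\xi_1\pm{\rm i}\xi_2)/\sqrt2$ as columns 1 and 3,
and complete $V$ by unitarity. Then $f_{42}=0$ and $f_{41}=\delta_4/2$.
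\end{proof}

For physical masses, define an effective area by
$|J|=v_{134}v'_{134}A_{\rm eff}$. The uncertainty that Eq.~(\ref{eq:col})
leaves in $\max A_{\rm eff}$ is about $m_s^2m_b^2/(8m_{b'}^4)$, which is
below $3\times10^{-12}$ for $m_{b'}\ge300$ GeV. Neglecting also
$m_c^2/m_t^2$,
\begin{equation}
 \max A_{\rm eff}\simeq\tfrac12\,|V_{t'b'}V_{tb'}|
      \sqrt{|V_{ub'}|^2+|V_{cb'}|^2}.
\end{equation}
As an example, a recent fourth generation study of the BAU~\cite{Li} has
central values $|V_{ub'}|=2.54\times10^{-4}$,
$|V_{cb'}|=3.23\times10^{-3}$ and $|V_{tb'}|=0.052$. With this column, the
largest $A_{\rm eff}$ over all phases and remaining angles is
$8.4\times10^{-5}$, less than three times the observed $A$.

\section{Horizon: Can Many Generations Do Better?}

We now allow arbitrary masses. From the up-type levels, remove a triple
with the largest $v_{ijl}$, and call this value $w_1$. Repeat on the
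remaining levels to get $w_2,\dots,w_n$, where $n=\lfloor N/3\rfloor$.
Define $w'_r$ likewise.

\begin{theorem}\label{thm:all}
For every $N\ge3$ and all masses,
\begin{gather}
 A_0\sum_{r=1}^nw_rw'_r\;\le\;F\;\le\;\frac32\sum_{r=1}^nw_rw'_r,
 \label{eq:greedy}\\
 F\le A_0^3\,(\Tr H)^3\,(\Tr K)^3,
 \label{eq:trace}\\
 F\le\frac N{48}\,A_0\,(h_N-h_1)^3\,(k_N-k_1)^3 .
 \label{eq:op}
\end{gather}
The constant in Eq.~(\ref{eq:trace}) is best possible for every $N$. The
constant in Eq.~(\ref{eq:op}) is best possible whenever $3$ divides $N$.
\end{theorem}

By Eq.~(\ref{eq:greedy}), decoupled triples always come within a factor
$9\sqrt3<16$ of the maximum. The normalized invariant
$J/[(\Tr H)^3(\Tr K)^3]$ was introduced by Aguilar-Saavedra~\cite{AS} to
compare extensions of the Standard Model, and the three-generation maximum
$A_0^3$ is his. Eq.~(\ref{eq:trace}) shows that no number of sequential
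generations can exceed it. Eq.~(\ref{eq:op}) says that, under a cap on the
masses, three generations give the most CPV per generation.

\begin{proof}
The lower bound in Eq.~(\ref{eq:greedy}) comes from trimaximal blocks. For
the upper bound, choose a reference level in each sector. Take it among the
levels never removed if there are any, and from the last triple otherwise.
At stage $r=1,\dots,n$, reset the levels of the two $r$th triples to their
reference values, one at a time, at fixed $V$.

During stage $r$, all up and down triangles have doubled areas at most
$w_r$ and $w'_r$, respectively. By Eq.~(\ref{eq:flow}) and conservation,
moving $y_a$ to the reference point $y$ changes $J$ by an amount of modulus
\[
 \Big|\sum_bf_{ab}\,(y_a-y)\times(y_b-y)\Big|
 \le\delta_a\,w'_r\le\tfrac14w_rw'_r .
\]
The same holds for moving an up level, and each stage has six moves. At the
end each sector has at most two distinct levels, so $J=0$. This proves
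Eq.~(\ref{eq:greedy}).

For the other two bounds, suppose that $\delta_a/2\le c$ for all $a$, with
$c>0$. By Lemma~\ref{lem:flow}, the matrix $\max(f_{ab},0)/c$ becomes
doubly stochastic once its diagonal is filled in. By Birkhoff's
theorem~\cite{Bhatia}, it is then an average of permutation matrices.
Inverting a permutation $\pi$ flips the sign of
$\sum_ay_a\times y_{\pi(a)}$, so
\begin{equation}
 |J|\le c\,\max_\pi S_\pi,\qquad
 S_\pi=\sum_ak_ak_{\pi(a)}\,(k_{\pi(a)}-k_a)
      =\frac13\sum_a(k_a-k_{\pi(a)})^3 .
 \label{eq:birk}
\end{equation}

For Eq.~(\ref{eq:trace}), we use the fact that any chain
$0\le z_1\le\dots\le z_m$ satisfies
\begin{equation}
 \sum_{j<m}z_jz_{j+1}(z_{j+1}-z_j)\le A_0\Big(\sum_jz_j\Big)^3 .
 \label{eq:chain}
\end{equation}
To see this, let $u=z_m+z_{m-1}$, $d=z_m-z_{m-1}$ and
$\rho=\sum_{j\le m-2}z_j$. The last term on the left is
$d(u^2-d^2)/4\le A_0u^3$. The other terms total at most
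$\rho z_{m-1}^2\le\rho u^2/4\le3A_0\rho u^2$. The sum is thus at most
$A_0(u+\rho)^3$.

The strictly increasing steps of $\pi$ form disjoint chains, and its other
steps contribute nonpositive terms to the first form of $S_\pi$. Hence
$S_\pi\le A_0(\Tr K)^3$. The polygon area formula and Eq.~(\ref{eq:chain})
also give $G\le A_0(\Tr H)^3$. By Lemma~\ref{lem:par} we may take
$c=A_0^2(\Tr H)^3$, which proves Eq.~(\ref{eq:trace}). Equality holds for
one trimaximal block with levels $(0,1,2+\sqrt3)$ in each sector, all other
levels being zero.

For Eq.~(\ref{eq:op}), shift and rescale both spectra into $[0,1]$. Use
Eq.~(\ref{eq:bary}) with the triangle of levels $0,\frac12,1$, which has
$\Delta=1/4$. A level $h$ has barycentric coordinates $(1-h)(1-2h)$,
$4h(1-h)$ and $h(2h-1)$, so
\[
 \sigma=3h(1-h)(1-2h)^2\ge0 .
\]
We may therefore take $c=A_0/4$. The numbers $d_a=k_a-k_{\pi(a)}$ are at
most one and sum to zero. From $(1-d_a)(d_a+\frac12)^2\ge0$ we get
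$d_a^3\le\frac34d_a+\frac14$, so $S_\pi\le N/12$. This proves
Eq.~(\ref{eq:op}). Equality holds for $N/3$ trimaximal blocks, each with
levels $(0,\frac12,1)$ in both sectors.
\end{proof}

\section{Outlook --- $N=4$ and beyond}

The fourth generation enhancement now has an exact ceiling,
Eq.~(\ref{eq:134}). Given limits on one column of the mixing matrix,
Eq.~(\ref{eq:col}) tells how much of it survives. Theorems~\ref{thm:main}
and \ref{thm:all} extend the ceiling to any number of generations. They use
only the two spectra and unitarity, so they apply to Dirac leptons as well.

These results concern the invariant $J$, which enters the usual dimensional
estimate. They are not a calculation of the BAU, which also needs a phase
transition and transport. Nor do they affect the exclusion, by Higgs and
electroweak data, of a perturbative fourth generation with one Higgs
doublet~\cite{Eberhardt}. For $N\ge4$ there are also independent $CP$-odd
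invariants of higher order~\cite{GKL,dAAS}. Lemma~\ref{lem:flow} covers
those of the form $\im\Tr[\phi_1(H)\psi_1(K)\phi_2(H)\psi_2(K)]$, with
arbitrary real functions, but not traces with more alternations.

The exact maximum for nonhierarchical masses remains open within the factor
left by Eq.~(\ref{eq:greedy}). The equally spaced example of Section~2
shows that it can require more than three generations to mix at once.

\end{document}
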